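\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\gen}{\mathscr A}
\newcommand{\sY}{\mathsf Y}
\newcommand{\gh}{\widehat\gamma}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
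\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Equilibration in the nonlinear generalized Langevin equation\\
with band-limited or analytic fluctuating forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluctuation-dissipation relation is shown to drive a particle in a nonlinear potential to thermal equilibrium in situations where the fluctuating force is completely determined by its past. This is the case for harmonic chains and for heat baths with an exponential or Gaussian cutoff. For memory kernels of bounded variation the solution converges to the Gibbs distribution, in total variation and from every initial value, provided that the potential has bounded third derivatives and its curvatures lie in a compact interval which contains no resonant spring constant of the bath. Neither convexity nor a small parameter is required. For a particle attached to a harmonic chain the resulting curvature threshold is optimal. For spectral densities which decay no faster than $\exp(-|\omega|^\ell)$ for some $\ell$, and which may have finitely many zeros of finite order, mixing is proved for general anharmonic potentials, including superquadratic and singular ones.
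\end{abstract}

\noindent\textbf{Key words.} Generalized Langevin equation, return to equilibrium, mixing, Rubin model

\smallskip
\noindent\textbf{AMS subject classifications.} 60G10, 60H07, 37A25, 82C31

\section{Introduction}

A classical particle which moves in a potential $U$ while being in contact with a heat bath is commonly described by the \emph{generalized Langevin equation}
\begin{equation}\label{GLE}
 X'(t)=V(t),\qquad
 V'(t)=-\nabla U(X(t))-\int_0^t\gamma(t-s)V(s)\rd s+F(t).
\end{equation}
Here $X$ and $V$ take values in $\R^d$, the memory kernel $\gamma$ is scalar, and the units are chosen so that the mass and $k_BT$ equal one. The fluctuating force $F$ is a centered stationary Gaussian process, which is tied to the friction by Kubo's \emph{fluctuation-dissipation relation}~\cite{Kubo}
\begin{equation}\label{FDR}
 \E\bigl(F(s+t)F(s)^*\bigr)=\gamma(t)\,\mathrm{Id}.
\end{equation}
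This relation is imposed because it is expected to bring the particle to the Gibbs distribution
\begin{equation}\label{Gibbs}
 \nu(\mathrm dx\rd v)\propto e^{-H(x,v)}\rd x\rd v,\qquad H(x,v)=U(x)+\tfrac12|v|^2 .
\end{equation}

For the velocity equation without a potential, Hanke~\cite{Hanke} has proved that \eqref{FDR} is necessary and sufficient for the solution with Maxwellian initial value to be stationary. He has also shown that the solutions approach a stationary process if a Paley--Wiener condition holds. His proofs rest on the solution formula for the linear equation. In the presence of a potential, \eqref{FDR} still makes $\nu$ stationary. Whether $\nu$ is actually \emph{approached} is a much harder question, which Dhar and Wagh~\cite{DW} have called the equilibration problem.

For sums of exponentials this problem has been treated with Markovian embeddings by Ottobre and Pavliotis~\cite{OP} and by Glatt-Holtz, Herzog, McKinley, and Nguyen~\cite{GHMN}; see Hamaguchi~\cite{Ham} for recent work on such embeddings. Herzog, Mattingly, and Nguyen~\cite{HMN} have studied power-law kernels in the presence of an additional white noise, and Hairer~\cite{Hairer} has given ergodicity criteria for systems driven by colored noise. Closest to the present paper is the work of Jak\v si\'c and Pillet~\cite{JP97,JP98}, who proved mixing for a large class of kernels by means of harmonic analysis. In all of these approaches the noise must keep supplying fresh randomness. In terms of its spectral density $\gh$ this is the Szeg\H o--Krein condition
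\begin{equation}\label{Szego}
 \int_{-\infty}^\infty\frac{\log\gh(\omega)}{1+\omega^2}\rd\omega>-\infty .
\end{equation}

Several of the standard heat baths violate \eqref{Szego}. The phonon frequencies of a harmonic crystal are bounded, so that $\gh$ has compact support; the prototype is Rubin's model~\cite{Rubin,Zwanzig} of a particle attached to a harmonic chain. The condition also fails for the spectral densities with exponential cutoff of Leggett et al.~\cite{Leggett}, and for Gaussian memory kernels. In each of these cases $F$ is analytic, so that an arbitrarily short piece of the force determines all of it. The difficulty is not only a technical one: a stiff harmonic oscillator attached to a chain has an undamped mode and does not equilibrate, although \eqref{FDR} holds~\cite{DW}. Beyond \eqref{Szego} the literature appears to be limited to harmonic potentials, cf.~\cite{DW,BM}, and to perturbation arguments for weak anharmonicities, such as the ones used for quantum oscillators in~\cite{Maassen,Koen}.

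This paper establishes equilibration for such baths without any small parameter. The first theorem is a nonlinear counterpart of the Paley--Wiener condition. It states that if all spring constants in an interval are nonresonant, then the confining potentials whose curvatures stay in this interval equilibrate as well. It covers Rubin's model up to the exact threshold. The second theorem removes the restriction on the curvature for baths with a soft cutoff. Since there is no fresh randomness to exploit, both proofs work with perturbations of the force which extend over the whole time axis, and whose effect on the trajectory is controlled in the remote past and in the remote future simultaneously.

The two theorems are stated in Section~\ref{Sec:main}. Section~\ref{Sec:disc} addresses their sharpness, works out examples, and lists what remains open. The proofs occupy three appendices, the first of which provides a mixing criterion that is used in the other two.

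\section{The equilibrium solution and the equilibration theorems}\label{Sec:main}

The following two assumptions are in force throughout.

\begin{assumption}\label{Ass:F}
The memory kernel is given by $\gamma(t)=\frac1{2\pi}\int e^{\ri\omega t}\gh(\omega)\rd\omega$, $t\in\R$, where $\gh$ is even and nonnegative, $\gamma(0)>0$, and $\int(1+|\omega|)^\delta\,\gh(\omega)\rd\omega<\infty$ for some $\delta\in(0,1]$. The force $F$ is a centered Gaussian process on $\R$, which satisfies \eqref{FDR} and is independent of the initial value.
\end{assumption}

Then $F$ has continuous paths. Its law on $C(\R;\R^d)$, with the topology of locally uniform convergence, is denoted by $\PP$.

\begin{assumption}\label{Ass:U}
The potential is a nonnegative $C^2$ function with compact sublevel sets on a connected open set $\mathcal O\subset\R^d$. There holds $\int_{\mathcal O}(1+U)^ne^{-U}\rd x<\infty$ for every $n$, and $|\nabla U|+\|\nabla^2U\|\le C(1+U)^q$ for some $C,q>0$.
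\end{assumption}

This admits confining polynomials, and also singular potentials of Lennard-Jones type with an added confinement.

Let $\Omega=\mathcal O\times\R^d\times C(\R;\R^d)$ and $\mu=\nu\otimes\PP$. For $\xi=(x,v,F)\in\Omega$ let $Z=(X,V)$ be the solution of \eqref{GLE} with $Z(0)=(x,v)$, and define
\begin{equation}\label{flow}
 \Phi_t\xi=\bigl(X(t),V(t),F^t\bigr),\qquad
 F^t(s)=F(t+s)-\int_0^t\gamma(t+s-r)V(r)\rd r .
\end{equation}
The solution exists for all $t\in\R$, and $\Phi_t$ is a continuous flow which preserves $\mu$; compare~\cite{JP98}. A proof is included in Appendix~\ref{App:A}. Under $\mu$ the process $Z$ is therefore stationary, and it will be called the \emph{equilibrium solution}. It is \emph{mixing} if
\[
 \E\bigl(f\cdot g\circ\Phi_t\bigr)\to\E f\;\E g\qquad\text{as $t\to\infty$, for all } f,g\in L^2(\mu).
\]
Mixing implies, for every absolutely continuous initial distribution, that the probability of $Z(t)\in A$ tends to $\nu(A)$ for each Borel set $A$. It also implies that time averages converge almost surely to Gibbs averages. In particular, the time average of $VV^*$ tends to the identity matrix, as the equipartition theorem demands.

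For the first theorem let $\gamma$ be absolutely continuous with $\gamma'\in L^1(\R)$, and put
\begin{equation}\label{m}
 m(\omega)=\omega^2-\gamma(0)-\int_0^\infty e^{-\ri\omega t}\gamma'(t)\rd t .
\end{equation}
This function is continuous, $m(0)=0$, and $2\operatorname{Im}m(\omega)=-\omega\gh(\omega)$. Hence $\gh$ can be taken to be continuous for $\omega\ne0$, and it becomes lower semicontinuous on $\R$ with the convention $\gh(0)=\liminf_{\omega\to0}\gh(\omega)\in[0,\infty]$. The elements of
\begin{equation}\label{R}
 \cR=\{m(\omega):\ \omega\in\R,\ \gh(\omega)=0\}\subset\R
\end{equation}
will be called the \emph{resonant spring constants} of the bath. In fact, for $U=\kappa|x|^2/2$ with $\kappa>0$ the transfer function of \eqref{GLE} is $1/(\kappa-m(\omega))$, and $\kappa\notin\cR$ is the Paley--Wiener condition that the denominator has no real zero.

Denote by $P_t(z,\cdot)$ the law of $Z(t)$ for the initial value $Z(0)=z$, and let $\|\cdot\|_{\rm TV}$ be the norm dual to the supremum norm.

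\begin{theorem}\label{Thm:band}
Let $\gamma$ be absolutely continuous with $\gamma'\in L^1(\R)$, and let $U\in C^3(\R^d)$ have bounded third derivatives. Assume that the eigenvalues of $\nabla^2U(x)$, $x\in\R^d$, belong to a compact interval $J$ with
\begin{equation}\label{nonres}
 J\cap\cR=\emptyset .
\end{equation}
Then the equilibrium solution is mixing, and
\begin{equation}\label{TV}
 \lim_{t\to\infty}\|P_t(z,\cdot)-\nu\|_{\rm TV}=0\qquad\text{for every } z\in\R^{2d}.
\end{equation}
Moreover, there is a constant $C$ such that
\begin{equation}\label{Lip}
 \|P_t(z,\cdot)-P_t(\tilde z,\cdot)\|_{\rm TV}\le C|z-\tilde z|\qquad\text{for all } t\ge1,\ z,\tilde z\in\R^{2d}.
\end{equation}
\end{theorem}

If $\gh$ has no zeros, then \eqref{nonres} is void, however fast $\gh$ decays. For a bath with a single frequency band the theorem takes the following form.

\begin{corollary}\label{Cor:band}
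Let $\gamma$ be as in Theorem~\ref{Thm:band}, with $\gh>0$ on $(-\omega_c,\omega_c)$ and $\gh=0$ elsewhere, and put $\kappa_*=m(\omega_c)$.
\begin{itemize}
\item[(i)] If $U\in C^3(\R^d)$ has bounded second and third derivatives, and $\nabla^2U\preccurlyeq\kappa\,\mathrm{Id}$ for some $\kappa<\kappa_*$, then all assertions of Theorem~\ref{Thm:band} hold.
\item[(ii)] If $U=\kappa|x|^2/2$ with $\kappa>\max\{\kappa_*,0\}$, then both mixing and \eqref{TV} fail.
\end{itemize}
\end{corollary}

The second theorem admits unbounded curvatures. The potential is called \emph{anharmonic} if there is no $c\in\R^d\setminus\{0\}$ for which $c\cdot\nabla U$ is an affine function. For $d=1$ this only excludes quadratic polynomials.

\begin{theorem}\label{Thm:soft}
Assume that
\begin{equation}\label{soft}
 \int_{-\infty}^\infty\frac{|p(\ri\omega)|^2\,e^{-|\omega|^\ell}}{\gh(\omega)}\rd\omega<\infty
\end{equation}
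for some $\ell>0$ and some real polynomial $p\ne0$. If $p$ is constant, or if $U$ is anharmonic, then the equilibrium solution is mixing.
\end{theorem}

Theorem~\ref{Thm:band} is proved in Appendix~\ref{App:B}, and Theorem~\ref{Thm:soft} in Appendix~\ref{App:C}. The corollary is deduced in the next section.

\section{Discussion of the equilibration theorems}\label{Sec:disc}

Condition \eqref{nonres} is needed because of the undamped modes of the linear equation. This obstruction is well known, cf.~\cite{DW}, and is recalled here in the present notation.

\begin{proposition}\label{Prop:mode}
Let $\gamma$ be as in Theorem~\ref{Thm:band}. Suppose that $\omega_0\ne0$ satisfies $\int\gh(\omega)(\omega-\omega_0)^{-2}\rd\omega<\infty$. Then
\begin{equation}\label{mreal}
 m(\omega_0)=\omega_0^2-\frac1{2\pi}\int\frac{\omega_0^2}{\omega_0^2-\omega^2}\,\gh(\omega)\rd\omega .
\end{equation}
If $\kappa=m(\omega_0)$ is positive, then mixing and \eqref{TV} fail for $U=\kappa|x|^2/2$.
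\end{proposition}

\begin{proof}
For $\operatorname{Re}\zeta>0$ there holds
\[
 \gamma(0)+\int_0^\infty e^{-\zeta t}\gamma'(t)\rd t=\frac1{2\pi}\int\frac{\zeta^2}{\zeta^2+\omega^2}\,\gh(\omega)\rd\omega ,
\]
and \eqref{mreal} follows with $\zeta=\ri\omega_0+\eps$, $\eps\downarrow0$. For the second claim it suffices to take $d=1$. The function $k$ with Fourier transform $\gh(\omega)/(\ri\omega+\ri\omega_0)$ belongs to the complexification of the space $\cH$ of Appendix~\ref{App:A}. It satisfies $k'=\gamma-\ri\omega_0k$ and $\ri\omega_0k(0)=\omega_0^2-\kappa$. By \eqref{gen} the observable $f=\ip{k,F}+v+(k(0)+\ri\omega_0)x$ therefore obeys $f\circ\Phi_t=e^{\ri\omega_0t}f$. Since $\E(vf)=1$, the spectral measure of $V$ has an atom, and $C_V(t)=\E(V(t)V(0))$ does not tend to zero. Finally, $P_t((0,1),\cdot)$ is a Gaussian measure with mean velocity $C_V(t)$, so it cannot converge to $\nu$.
\end{proof}

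\begin{proof}[Proof of Corollary~\ref{Cor:band}]
By \eqref{mreal}, $m$ increases to infinity on $(\omega_c,\infty)$, and hence $\cR=[\kappa_*,\infty)$. Now (i) follows from Theorem~\ref{Thm:band}, and (ii) from Proposition~\ref{Prop:mode}.
\end{proof}

\begin{remark}
If $\gh$ is of class $C^2$ near each of its zeros $\omega_0\neq0$, then Proposition~\ref{Prop:mode} applies to all of them. For compact intervals $J\subset(0,\infty)$, condition \eqref{nonres} is then necessary and sufficient. In other words, all potentials with curvatures in $J$ and bounded third derivatives equilibrate, if and only if the harmonic ones among them do.
\end{remark}

\begin{example}[Rubin's model]
Let a particle of mass $M$ be attached to the end of a semi-infinite harmonic chain with unit masses and unit springs, whose momenta and elongations are initially thermal. Elimination of the chain gives the memory kernel
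\[
 \gamma(t)=J_1(2t)/t,\qquad \gh(\omega)=(4-\omega^2)_+^{1/2},
\]
with the Bessel function $J_1$; see~\cite{Zwanzig,DW}. Here $\gamma'(t)=O(t^{-3/2})$. After rescaling to unit mass and back, Corollary~\ref{Cor:band} yields the threshold
\[
 \sup U''<4M-2 .
\]
For an impurity within a two-sided chain the kernel is doubled, and the threshold is $4M-4$. For $M=1$ the first value agrees with the onset of the bound state computed in~\cite{DW}. The negative curvature of $U$ may be arbitrarily large. For example, with $M=1$ at the end of the chain, \eqref{TV} holds for all the double wells $U(x)=(x^2+a^2)/2-\log\cosh(ax)$, $a>1$, whatever the height of the barrier.
\end{example}

\begin{example}[Soft cutoffs]
Condition \eqref{soft} holds with $p=1$ for the kernels $e^{-t^2}$ and $1/(1+t^2)$. It holds for the whole family $\gh(\omega)=|\omega|^{s-1}e^{-|\omega|}$, $s>0$, of~\cite{Leggett}, where $p=1$ for $s<2$ and $p$ is a monomial otherwise. None of these baths satisfies \eqref{Szego}. For $\gh(\omega)=\eps(\omega^2-1)^2e^{-\omega^2}$ with small $\eps>0$, the harmonic oscillator with $\kappa=m(1)$ does not equilibrate. According to Theorem~\ref{Thm:soft}, mixing is restored by adding any positive multiple of $|x|^4$ to the potential.
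\end{example}

\begin{remark}[Infinite time horizon]
Let $\gamma\in L^1(\R)$, and for the equilibrium solution define
\[
 F_\infty(t)=F(t)+\int_{-\infty}^0\gamma(t-s)V(s)\rd s=\lim_{T\to\infty}F^{-T}(t+T).
\]
The invariance of $\mu$ shows that $F_\infty$ has the law $\PP$, and $F_\infty(t)=F_\infty(0)\circ\Phi_t$. Accordingly, $(X,V,F_\infty)$ is a jointly stationary solution of the equation in which the memory integral extends over the entire past, as in~\cite[Section~4]{Hanke}. Under the assumptions of either theorem it is mixing.
\end{remark}

\begin{remark}
Superquadratic potentials in a band-limited bath are covered by neither theorem. For the quartic oscillator in Rubin's model, Dhar and Wagh~\cite{DW} have observed persistent breathers numerically, and it is not decided here whether these eventually decay. No rate of convergence is obtained. Also, in contrast to Theorem~\ref{Thm:band}, Theorem~\ref{Thm:soft} makes no statement about an individual initial value.
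\end{remark}

\appendix

\section{Invariance of the Gibbs measure and a mixing criterion}\label{App:A}

Let $\cH$ be the Cameron--Martin space of one component of $F$. It consists of the real functions $h$ with $\|h\|_\cH^2=\frac1{2\pi}\int|\widehat h|^2/\gh\rd\omega<\infty$, and $\ip{h,\gamma(\cdot-s)}=h(s)$. The translations form a unitary group on $\cH$. Its generator $\partial:h\mapsto h'$ has no nonzero invariant subspace of finite dimension, because the spectral measure has no atoms. For $k\in\cH$ let $\ip{k,F}\in\R^d$ be the associated Gaussian vector, so that $\ip{\gamma(\cdot-s),F}=F(s)$. For $h\in\cH^d$ put $\tau_h(x,v,F)=(x,v,F+h)$. See~\cite{Bog} for the standard facts about Gaussian measures which are used below.

An external force $u\in L^1_{\rm loc}(\R;\R^d)$ will also be needed. Let $(X^u,V^u)$ solve \eqref{GLE} with $F+u$ in place of $F$, and define $\Phi^u_t$ by \eqref{flow} with $(X^u,V^u)$ in place of $(X,V)$. As $\gamma$ is of positive type, the identity
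\[
 H(X^u(t),V^u(t))=H(x,v)+\int_0^t(F+u)\cdot V^u\rd s-\frac12\int_0^t\!\!\int_0^t\gamma(r-s)V^u(r)\cdot V^u(s)\rd r\rd s
\]
implies that
\begin{equation}\label{energy}
 \sqrt{2H(X^u(t),V^u(t))}\le\sqrt{2H(x,v)}+\Bigl|\int_0^t|F+u|\rd s\Bigr| .
\end{equation}
Hence the solution exists for all $t\in\R$. By Gronwall's lemma it is unique and depends continuously on $\xi$, on $u\in L^1_{\rm loc}$, and on $\gamma$ with respect to locally uniform convergence. Uniqueness gives $\Phi^u_{t+s}=\Phi_s^{u(t+\cdot)}\circ\Phi^u_t$.

For a measurable map $T:\Omega\to\R^{2d}\times C(\R;\R^d)$ let $\Ent(T)$ be the relative entropy of $\mu\circ T^{-1}$ with respect to $\mu$. For example, $\Ent(\tau_h)=\|h\|_\cH^2/2$. The entropy inequality gives
\begin{equation}\label{entineq}
 \mu(T\in A)\le\frac{\Ent(T)+1}{\log(1/\mu(A))} .
\end{equation}
Together with the lower semicontinuity of the entropy and Lusin's theorem this has the following consequence.

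\smallskip
\noindent\textbf{(E)} \emph{If $T_n\to T$ in probability and $\Ent(T_n)\le M$, then $\Ent(T)\le M$, and $f\circ T_n\to f\circ T$ in probability for every measurable function $f$.}

\begin{lemma}\label{Lem:ent}
There holds $\Ent(\Phi^u_t)\le\frac12\bigl(\int_0^t|u|\rd s\bigr)^2$. In particular, $\Phi_t$ preserves $\mu$.
\end{lemma}

\begin{proof}
First let $\gamma$ be replaced by a finite sum of cosines with positive weights. Then $\gamma(t)=c^*e^{tA}c$ for a vector $c$ and a skew-symmetric matrix $A$. Componentwise, $F^t(s)=c^*e^{sA}\zeta(t)$, where $\zeta(0)$ is standard normal and
\[
 X'=V,\qquad V'=-\nabla U(X)+c^*\zeta+u,\qquad \zeta'=A\zeta-cV .
\]
This system preserves volume, and $H+|\zeta|^2/2$ has the time derivative $u\cdot V$. The entropy of its law at time $t$ relative to the initial law is therefore $e(t)=\int_0^tu\cdot\E V\rd s$. Since $V(0)$ is standard normal, the entropy inequality gives $|\E V(t)|^2\le2e(t)$. It follows that $\sqrt{2e(t)}\le|\int_0^t|u|\rd s|$. Passing from $\zeta(t)$ to $F^t$ does not increase the entropy.

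For general $\gamma$, round the frequencies towards zero to the grid $\{j/n:|j|\le n^2\}$. The resulting kernels converge locally uniformly, and the forces satisfy $\E|F_n(t)-F_n(s)|^2\le C|t-s|^\delta$ uniformly in $n$. Being Gaussian, they converge to $F$ in law by Kolmogorov's criterion. By continuous dependence the laws at time $t$ converge, too. The claim follows because relative entropy is jointly lower semicontinuous.
\end{proof}

The flow thus induces a strongly continuous unitary group on $L^2(\mu)$, with generator $\gen$, say. For $k=\gamma(\cdot-s)$, and hence for all $k\in\cH$, \eqref{flow} gives $\ip{k,F^t}=\ip{k(\cdot-t),F}-\int_0^tk(r-t)V(r)\rd r$. Therefore
\begin{equation}\label{gen}
 \gen x=v,\qquad \gen v=-\nabla U(x)+F(0),\qquad \gen\ip{k,F}=-\ip{k',F}-k(0)v
\end{equation}
for $k$ in the domain $D(\partial)$. All these variables have moments of every order, and $\gen$ acts on their products and on compactly supported $C^1$ functions of them by the chain rule.

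Let $\mathcal Z$ be the closed subspace of those $\psi\in L^2(\mu)$ for which $\psi\circ\Phi_t\to0$ weakly as $t\to\infty$. This property is equivalent to the decay of the even function $\E(\psi\cdot\psi\circ\Phi_t)$, so the limit $t\to-\infty$ defines the same space. Put
\[
 \cS=\mathcal Z^\perp .
\]
This space is invariant under the flow, and mixing means that it consists of constants. The next lemma adapts Coud\`ene's version~\cite{Coudene} of Hopf's argument. A \emph{cylinder function} is a bounded $C^1$ function, with bounded gradient, of finitely many values $X(s_i)$. Such functions are dense in $L^2(\mu)$, because the path $X=X(\xi)$ determines $\xi$ through \eqref{GLE}.

\begin{lemma}\label{Lem:Hopf}
For $f\in\cS$ there are cylinder functions $G_n^\pm$, depending only on times in $\R^\pm$, such that $G_n^\pm\to f$ in $L^2(\mu)$ and
\[
 |G_n^\pm(X)-G_n^\pm(\widetilde X)|\le\tfrac1n\|X-\widetilde X\|_{H^1(\R^\pm)} .
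\]
Consequently, if $T_1,T_2$ have finite entropy, and $X(T_1\xi)-X(T_2\xi)\in H^1(\R^+)$ almost surely, then $f\circ T_1=f\circ T_2$. The same is true with $\R^-$ in place of $\R^+$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the span of all weak limit points of $g\circ\Phi_t$, $t\to+\infty$, with cylinder functions $g$. If $\psi\perp\mathcal W$, then $\E(\psi\cdot g\circ\Phi_t)\to0$ for all these $g$, so that $\psi\in\mathcal Z$. Hence $\cS\subset\overline{\mathcal W}$, and it suffices to approximate a single weak limit point. By the Banach--Saks theorem it is the strong limit of averages $\frac1N\sum_{j\le N}g\circ\Phi_{t_j}$, where $t_1$ is as large as desired and $t_{j+1}\ge t_j+1$. Since $\sum_j|Y(t_j+s_i)|^2\le C\|Y\|^2_{H^1(\R^+)}$, these averages have Lipschitz constants $O(N^{-1/2})$. Negative times are treated in the same way. The last assertion follows because $G_n^\pm\circ T_i\to f\circ T_i$ in probability.
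\end{proof}

The following criterion reduces mixing to an invariance under shifts of the force. Its proof uses a reduction to finitely many variables, in the spirit of~\cite{JP98}.

\begin{proposition}\label{Prop:crit}
Let $\cN\subset\cH$ be a closed subspace with $f\circ\tau_h=f$ for all $f\in\cS$ and $h\in\cN^d$. The equilibrium solution is mixing in each of the following two cases:
\begin{itemize}
\item[(a)] $\cN=\cH$;
\item[(b)] $U$ is anharmonic, $\cN^\perp$ is a finite dimensional subspace of $D(\partial)$, and $\partial\cN^\perp\subset\cN^\perp+\R\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $k_1,\dots,k_n$ be an orthonormal basis of $\cN^\perp$, with $n=0$ in case (a), and write $-k_i'=\sum_j\Lambda_{ij}k_j+\alpha_i\gamma$. Put $\beta=(k_i(0))_i-\Lambda\alpha$ and
\[
 \Xi=(\ip{k_i,F})_i-\alpha\otimes v+\beta\otimes x\ \in\ \R^n\otimes\R^d .
\]
Then \eqref{gen} gives
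\begin{equation}\label{Xi}
 \gen\Xi=\Lambda\Xi+\alpha\otimes\nabla U(x)-\Lambda\beta\otimes x .
\end{equation}
The vector $(x,v,\Xi)$ has a positive $C^2$ density $\varrho$. Every $f\in\cS$ is a function of this vector: by the Cameron--Martin formula, $f-\E(f\,|\,x,v,\Xi)$ is conditionally orthogonal to the exponentials of all Gaussian variables associated with $\cN^d$, and these exponentials are total.

The variables are now eliminated one after the other. Suppose that all $f\in\cS$ depend only on a part $y$ of them. Let $\psi\in D(\gen)$ satisfy $\E(\psi\,|\,y)=0$, and let $w$ be a compactly supported $C^1$ vector field with
\[
 \E\bigl(\psi\;\gen y\cdot\nabla g(y)\bigr)=\int w\cdot\nabla g\rd y\qquad\text{for all test functions } g .
\]
As $\gen$ is skew-adjoint, $\E(g(y)\,\gen\psi)=\int g\operatorname{div}w\rd y$. This is an identity between two finite measures, so it extends to $g=f\in\cS$. Since $\psi$ is orthogonal to the invariant space $\cS$, so is $\gen\psi$. Therefore
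\begin{equation}\label{div}
 \int f\operatorname{div}w\rd y=0\qquad\text{for all } f\in\cS .
\end{equation}

To begin with, $\gamma\notin\cN^\perp$, for otherwise $\cN^\perp$ would be a nonzero invariant subspace of $\partial$. Since $\cN\cap D(\partial)$ is dense in $\cN$, it contains a function $k$ with $k(0)=1$. Take $y=(x,v,\Xi)$ and $\psi=\chi(y)\varrho(y)^{-1}\ip{k,F_j}$ with a test function $\chi$. The variable $\ip{k,F_j}$ is independent of $y$, and $\E(\ip{k,F_j}F_i(0)\,|\,y)=\delta_{ij}$. Hence $w$ is $\chi$ times the unit vector in the direction $v_j$, and \eqref{div} shows that $f$ does not depend on $v$.

Next, let the variables be split as $(y,\bar y)$, where $f=f(y)$ for all $f\in\cS$ and $\gen y=b_1(y)+b_2(\bar y)$. The choice $\psi=\chi(y)\bar\chi(\bar y)/\varrho$ with $\int\bar\chi=0$ gives $w=\chi\int\bar\chi\,b_2\rd\bar y$. So the distributional derivative of $f$ vanishes along every difference of two values of $b_2$. This observation is applied three times.

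For $y=(x,\Xi)$ it shows that $\nabla_xf=0$. Thus $f=f(\Xi)$, which settles case (a). In case (b) let $\mathcal V\subset\R^n$ be the largest subspace such that all $f\in\cS$ are invariant under translations of $\Xi$ by $\mathcal V\otimes\R^d$. Because $U$ is anharmonic, the differences of the vectors $(\nabla U(x),x)$ span $\R^{2d}$. The choice $y=\Xi$ and \eqref{Xi} therefore give $\alpha\in\mathcal V$. Finally, taking for $y$ the projection of $\Xi$ onto $\mathcal V^\perp\otimes\R^d$ gives $\Lambda\mathcal V\subset\mathcal V$. It follows that $\{\sum c_ik_i:c\in\mathcal V^\perp\}$ is invariant under $\partial$. Hence $\mathcal V=\R^n$, and $f$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{Thm:band}}\label{App:B}

The proof rests on an integration by parts formula whose bounds do not depend on the length of the time interval. A perturbation of the equation is compensated by an anticipating variation of the noise, obtained from a least squares problem. This device is due to Hairer and Mattingly~\cite{HM}. Here the variation is confined to the frequency band of the bath, and the remaining frequencies are controlled by \eqref{nonres}, as in the circle criterion of feedback theory~\cite{Zames}.

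Write $J=[\kappa_0-\rho,\kappa_0+\rho]$. By \eqref{nonres} the compact set $\{|m-\kappa_0|\le\rho\}$ lies in the open set $\{\gh>0\}$. The same is then true of
\[
 \mathcal B=\{\omega:|m(\omega)-\kappa_0|\le\rho_1\}\qquad\text{for some }\rho_1>\rho .
\]
Choose an even function $\gh_0\in C_0^\infty(\R)$, not identically zero, with $0\le\gh_0\le\gh$ and $\gh_0>0$ on $\mathcal B$. In law, $F=F_0+F_1$ with independent Gaussian processes whose spectral densities are $\gh_0$ and $\gh-\gh_0$. The covariance $\gamma_0$ of $F_0$ is a Schwartz function.

Let $I=[0,T]$ with $T\ge1$. Integration by parts turns \eqref{GLE} into
\begin{equation}\label{pos}
 L_0X+\nabla U(X)=F+\gamma\,x,\qquad
 L_0X(t)=X''(t)+\gamma(0)X(t)+\int_0^t\gamma'(t-s)X(s)\rd s .
\end{equation}
Let $B$ be any measurable function on $I$ whose values are symmetric matrices with eigenvalues in $J$, and put $L=L_0+B$. \emph{All constants $c,C>0$ in this appendix are independent of $T$ and $B$.}

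The inner product of $L^2=L^2(I;\R^d)$ is written as $(\cdot,\cdot)$, and functions on $I$ are extended by zero. Let $\sY_+$ consist of the $Y\in H^2(I;\R^d)$ with $Y(0)=Y'(0)=0$, and let $\sY\subset\sY_+$ be the subspace where also $Y(T)=Y'(T)=0$. Both carry the $H^2$ norm. Since $LY=w$ is a Volterra equation, $L:\sY_+\to L^2$ has a bounded inverse $L^{-1}$, whose norm may grow exponentially with $T$. Denote by $L^\dagger:L^2\to\sY$ the Hilbert space adjoint of $L|_\sY$. The covariance operator $K$ of $F_0$ on $L^2$ is of trace class, and $(\lambda,K\lambda)=\frac1{2\pi}\int\gh_0|\widehat\lambda|^2\rd\omega$.

\begin{lemma}\label{Lem:obs}
For all $\lambda\in L^2$ there holds $\|L^\dagger\lambda\|_{H^2}^2+(\lambda,K\lambda)\ge c\|\lambda\|^2$.
\end{lemma}

\begin{proof}
Extend $B$ by $\kappa_0\,\mathrm{Id}$, and let $L_\R=B-m(D)$ on $H^2(\R)$, where $m(D)$ is the Fourier multiplier with symbol $m$. For $\eta\in\sY$ there holds $L_\R\eta=L\eta$ on $I$. Let $\tilde m=\kappa_0+\rho_1$ on $\mathcal B$ and $\tilde m=m$ elsewhere. Then $|\tilde m-\kappa_0|\ge\rho_1>\rho\ge\|B-\kappa_0\|$, and $\tilde m=\omega^2+O(1)$. A Neumann series therefore provides, for given $\lambda$, a solution of $(B-\tilde m(D))\eta=\lambda$ with $\|\eta\|_{H^2(\R)}\le C\|\lambda\|$. As $m-\tilde m$ is bounded and supported in $\mathcal B$, it follows that
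\begin{equation}\label{line}
 \|\lambda\|^2\le(\lambda,L_\R\eta)+C(\lambda,K\lambda)^{1/2}\|\lambda\| .
\end{equation}

Suppose that the lemma is false. Then there are $T_n$, $B_n$, and $\lambda_n$ with $\|\lambda_n\|=1$, for which both terms on its left-hand side tend to zero. It is claimed that
\begin{equation}\label{ends}
 \|\lambda_n\|_{L^2(0,R)}+\|\lambda_n\|_{L^2(T_n-R,T_n)}\to0\qquad\text{for every } R>0 .
\end{equation}
Any weak limit point of $\lambda_n$ or of $\lambda_n(T_n+\cdot)$ in $L^2(\R)$ is supported in a half line, so that its Fourier transform belongs to a Hardy space. This transform vanishes where $\gh_0>0$, and hence it vanishes identically. Both sequences thus converge weakly to zero. On every subinterval of $[0,T_n]$ of length one, $\lambda_n''$ is the sum of a function which is bounded in $L^2$ and a distribution of $H^{-2}$ norm at most $\|L^\dagger\lambda_n\|_{H^2}$. The embedding $L^2(0,1)\subset H^{-2}(0,1)$ is compact, and the second derivative is a Fredholm operator between these two spaces. The restrictions of $\lambda_n$ to any such subintervals, translated to $(0,1)$, are therefore relatively compact in $L^2(0,1)$. This proves \eqref{ends}.

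Let $\eta_n$ be associated with $\lambda_n$ as in \eqref{line}. Use a smooth cutoff to write $\eta_n=\eta_n^0+\eta_n^1$, where both parts are bounded in $H^2(\R)$, $\eta_n^0\in\sY$, and $\eta_n^1=0$ on $(1,T_n-1)$. Then $(\lambda_n,L_\R\eta_n^0)\to0$. On $(R,T_n-R)$, $R>1$, the function $L_\R\eta_n^1$ consists only of the memory of times $s\le1$, and its $L^2$ norm there is at most $C\int_{R-1}^\infty|\gamma'|\rd t$. Now \eqref{line} and \eqref{ends} give $1\le C\int_{R-1}^\infty|\gamma'|\rd t$, which is false for large $R$.
\end{proof}

Consider the operator $\mathbf A:\sY\times L^2\to\sY^*\times L^2$ given by
\[
 \mathbf A(Y,\lambda)=\bigl((Y,\cdot)_{H^2}-(\lambda,L\,\cdot),\ LY+K\lambda\bigr).
\]
Elimination of $Y$ leads to the operator $LL^\dagger+K$. Hence, by Lemma~\ref{Lem:obs}, $\mathbf A$ is invertible with
\begin{equation}\label{Ainv}
 \|\mathbf A^{-1}\|\le C .
\end{equation}
The next lemma localizes this bound in time. Its proof is Sj\"ostrand's commutator argument~\cite{Sj}. Put $[w](s)=\|w\|_{L^2(s-1,s+1)}$ and $\|w\|_*=\int_\R[w](s)\rd s$. If $I$ is divided into intervals $I_j$ with lengths between $1/2$ and $1$, then
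\begin{equation}\label{amalgam}
 \|w\|\le\sum\nolimits_j\|w\|_{L^2(I_j)}\le2\|w\|_* .
\end{equation}

\begin{lemma}\label{Lem:loc}
There is a finite positive measure $\sigma$ on $\R$, independent of $T$ and $B$, such that $\mathbf A(Y,\lambda)=(0,w)$ implies $[Y]+[\lambda]\le\sigma*[w]$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and for $N\ge1$ let $\chi_s(t)=\chi((t-s)/N)$. Define
\[
 e(s)=\|Y\|_{H^2(s-N,s+N)}+\|\lambda\|_{L^2(s-N,s+N)},\qquad \tilde e(s)=e(s-N)+e(s+N).
\]
By \eqref{Ainv}, $e(s)\le C\|\mathbf A(\chi_sY,\chi_s\lambda)\|$. Using $\mathbf A(Y,\lambda)=(0,w)$, the two components of $\mathbf A(\chi_sY,\chi_s\lambda)$ can be written as
\[
 \eta\mapsto(\chi_sY,\eta)_{H^2}-(Y,\chi_s\eta)_{H^2}+\bigl(\lambda,(L\chi_s-\chi_sL)\eta\bigr)
\]
and $\chi_sw+(L\chi_s-\chi_sL)Y+(K\chi_s-\chi_sK)\lambda$. Multiplication by $B$ commutes with $\chi_s$, and the terms which contain derivatives of $\chi_s$ contribute at most $C\tilde e(s)/N$. The remaining terms are commutators with convolutions whose kernels are bounded by the even function $k=|\gamma'|+|\gamma_0|\in L^1(\R)$. The difference $\chi_s(t-\tau)-\chi_s(t)$ is $O(\min\{1,|\tau|/N\})$, and it vanishes unless $t$ or $t-\tau$ lies within distance $2N$ of $s$. Minkowski's inequality therefore gives
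\[
 e(s)\le C\|w\|_{L^2(s-2N,s+2N)}+\frac CN\tilde e(s)
 +C\int k(\tau)\min\Bigl\{1,\frac{|\tau|}N\Bigr\}\bigl(\tilde e(s)+\tilde e(s-\tau)\bigr)\rd\tau ,
\]
with $C$ independent of $N$. This has the form $e\le\sigma_0*[w]+\sigma_1*e$ with finite positive measures which do not depend on $T$ and $B$. The mass of $\sigma_1$ tends to zero as $N\to\infty$. Fix $N$ so that it is at most $1/2$. Since $e$ is bounded, iteration yields the claim with $\sigma=\sum_{n\ge0}\sigma_1^{*n}*\sigma_0$.
\end{proof}

\begin{proposition}\label{Prop:ibp}
Let $g,u\in L^2$ and $z,z_1\in\R^{2d}$ be deterministic, with $|z_1|+\|u\|_*\le1$. Let $X_a$ solve
\[
 L_0X_a+\nabla U(X_a)=F_0+g+au\quad\text{on } I,\qquad (X_a(0),X_a'(0))=z+az_1 .
\]
For each $a\in\R$ there are random elements $\widetilde Y\in H^2(I)$ and $\Theta\in\R$ such that
\begin{equation}\label{ibp}
 \frac{\mathrm d}{\mathrm da}\,\E\,G(X_a)=\E\bigl(DG(X_a)\widetilde Y\bigr)+\E\bigl(G(X_a)\,\Theta\bigr)
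\end{equation}
for every bounded $C^1$ functional $G$ on $H^2(I)$ with bounded derivative. The pair $(\widetilde Y,\widetilde Y')$ equals $z_1$ at $t=0$ and vanishes at $t=T$. Moreover,
\[
 \|\widetilde Y\|_{H^2}\le C\qquad\text{and}\qquad\E\exp(c\,\Theta^2)\le C ,
\]
where the constants depend only on $\gamma$ and $U$.
\end{proposition}

\begin{proof}
Write $X=X_a$ and take $B=\nabla^2U(X)$. Fix a smooth deterministic function $Y_0$ on $I$, which is supported in $[0,1)$, has the initial data $z_1$, and satisfies $\|Y_0\|_{C^2}\le C$. Define
\[
 (Y,\lambda)=\mathbf A^{-1}(0,u-LY_0),\qquad\widetilde Y=Y_0+Y .
\]
There holds $|u-LY_0|\le\bar w:=|u|+|L_0Y_0|+C|Y_0|$. The function $\bar w$ is deterministic, and $\|\bar w\|_*\le C$ because $\gamma'$ is integrable. By \eqref{Ainv} and \eqref{amalgam}, $\|\widetilde Y\|_{H^2}\le C$. Lemma~\ref{Lem:loc} provides a \emph{deterministic} function $\bar e=\sigma*[\bar w]+[Y_0]$ with
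\begin{equation}\label{env}
 [\widetilde Y]+[\lambda]\le\bar e,\qquad\int_\R\bar e\rd s\le C .
\end{equation}

For fixed $T$ the map $F_0\mapsto X$ is of class $C^1$ with the bounded derivative $L^{-1}$. Likewise, $Y$ and $\lambda$ are bounded $C^1$ functions of $X$ with bounded derivatives. The restrictions of these derivatives to $\sY_+$ are denoted by $DY$ and $D\lambda$. The function $\partial_aX$ solves $L\,\partial_aX=u$ with initial data $z_1$. Since $L\widetilde Y+K\lambda=u$, this means that
\[
 \partial_aX=\widetilde Y+L^{-1}K\lambda .
\]
The last term is the derivative of $X$ with respect to $F_0$ in the direction $K\lambda$. Gaussian integration by parts, carried out in an eigenbasis of $K$, therefore gives \eqref{ibp} with
\[
 \Theta=(\lambda,F_0)-\tr(D\lambda\,L^{-1}K).
\]
By \eqref{env}, $|(\lambda,F_0)|\le\int\bar e(s)[F_0](s)\rd s$. Jensen's inequality, the stationarity of $F_0$, and Fernique's theorem show that $\E\exp(c(\lambda,F_0)^2)\le C$. It remains to bound the trace without using the norm of $L^{-1}$.

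For $\varphi\in L^2$ define $M_\varphi:\sY_+\to L^2$ by $M_\varphi\eta=\nabla^3U(X)(\varphi,\eta,\cdot)$. With the intervals $I_j$ of \eqref{amalgam}, the embedding $H^2(I_j)\to H^1(I_j)$ has Hilbert--Schmidt norm at most $C$. Multiplication by $\varphi$, from $H^1(I_j)$ to $L^2(I_j)$, has Hilbert--Schmidt norm at most $C\|\varphi\|_{L^2(I_j)}$, because point evaluations are uniformly bounded on $H^1(I_j)$. Summation over $j$ shows that $M_\varphi$ is of trace class, with trace norm
\begin{equation}\label{trnorm}
 \|M_\varphi\|_{\rm tr}\le C\|\varphi\|_* .
\end{equation}
Differentiating the equation which defines $(Y,\lambda)$ gives
\begin{equation}\label{DA}
 \mathbf A(DY\eta,D\lambda\,\eta)=\bigl((M_\lambda\eta,\cdot),\,-M_{\widetilde Y}\eta\bigr),\qquad\eta\in\sY_+ .
\end{equation}
From \eqref{Ainv}, \eqref{env}, and \eqref{trnorm} it follows that $DY:\sY_+\to\sY\subset\sY_+$ has trace norm at most $C$. The second component of \eqref{DA} states that $K\,D\lambda=-L\,DY-M_{\widetilde Y}$. Hence
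\[
 \tr(D\lambda\,L^{-1}K)=\tr(L^{-1}K\,D\lambda)=-\tr DY-\tr(L^{-1}M_{\widetilde Y}).
\]
The trace class operator $L^{-1}M_{\widetilde Y}$ has no complex eigenvalue $\zeta\ne0$, because $L\eta=\zeta^{-1}M_{\widetilde Y}\eta$ is a homogeneous Volterra equation with zero initial data. By Lidskii's theorem~\cite{Simon} the trace of such an operator is the sum of its eigenvalues, so it vanishes. This proves that $|\tr(D\lambda\,L^{-1}K)|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:band}]
\emph{Mixing.} The Schwartz functions in $\cH$ are dense in $\cH$; it suffices to take $\widehat h$ smooth with compact support in $\{\gh>0\}\setminus\{0\}$. Let $h\in\cH^d$ have such components, and put $u=h1_{\R^+}$, so that $\|u\|_*<\infty$. The path $X^{au}(\xi)$ coincides with $X(\xi)$ on $\R^-$ and with $X(\tau_{ah}\xi)$ on $\R^+$. For $f\in\cS$ take $G_n^\pm$ from Lemma~\ref{Lem:Hopf}, and define
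\[
 \vartheta(s)=\frac{s^2}{1+s^2},\qquad G_n=\vartheta(G_n^+-G_n^-),\qquad p_n(a)=\E\,G_n(X^{au}) .
\]
Then $p_n(0)\to0$ and $p_n(1)\to\E\,\vartheta(f\circ\tau_h-f)$.

Choose $S\ge1$ such that $G_n$ depends only on times in $[-S,S]$. At time $-S$ the state is $\Phi_{-S}\xi$, which has the law $\mu$. After a shift of time, and conditionally on the initial value and on $F_1$, the path $X^{au}$ on $[-S,S]$ is therefore of the form considered in Proposition~\ref{Prop:ibp}, with $z_1=0$; compare \eqref{pos}. Since $0\le G_n\le1$, splitting according to whether $|\Theta|\le R$ or not gives
\[
 p_n'(a)\le\frac Cn+R\,p_n(a)+Ce^{-cR^2}\qquad\text{for every } R>0 .
\]
The constants now depend on $h$, but not on $n$, $a$, or $R$. It follows that
\[
 p_n(1)\le e^R\bigl(p_n(0)+C/n+Ce^{-cR^2}\bigr).
\]
Letting first $n\to\infty$ and then $R\to\infty$ shows that $f\circ\tau_h=f$. By (E) this extends to all $h\in\cH^d$, and Proposition~\ref{Prop:crit}(a) gives mixing.

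\emph{Proof of \eqref{Lip}.} Take $G(X)=\varphi(X(T),X'(T))$, where $\varphi\in C_0^\infty(\R^{2d})$ and $|\varphi|\le1$. Then the first term on the right-hand side of \eqref{ibp} vanishes. Hence, changing the initial data from $z=(x,v)$ to $\tilde z=(\tilde x,\tilde v)$, while keeping the right-hand side of \eqref{pos} fixed, changes $\E\,G(X)$ by at most $C|z-\tilde z|$. Replacing $\gamma x$ by $\gamma\tilde x$ on that right-hand side is a Cameron--Martin shift of $F$ of norm $\gamma(0)^{1/2}|x-\tilde x|$. By Pinsker's inequality it changes $\E\,G(X)$ by at most this amount. This proves \eqref{Lip}.

\emph{Proof of \eqref{TV}.} The process $(X(-t),-V(-t))$ solves \eqref{GLE} with the force $F(-t)$, which again has the law $\PP$. So \eqref{Lip} is also valid for $t\le-1$. Given $z$ and $\eps>0$, let $\psi$ be a bounded probability density with respect to $\nu$, supported within distance $\eps$ of $z$. The functions $P_{-t}\psi$, $t\ge1$, are uniformly bounded and uniformly Lipschitz continuous, and by mixing they converge to $1$ weakly in $L^2(\nu)$. By the Arzel\`a--Ascoli theorem they converge pointwise, and hence in $L^1(\nu)$. Stationarity gives $\int\psi\,P_t\varphi\rd\nu=\int\varphi\,P_{-t}\psi\rd\nu$ for bounded $\varphi$. Together with \eqref{Lip} this yields
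\[
 \|P_t(z,\cdot)-\nu\|_{\rm TV}\le C\eps+\|P_{-t}\psi-1\|_{L^1(\nu)} ,
\]
and \eqref{TV} follows.
\end{proof}

\section{Proof of Theorem~\ref{Thm:soft}}\label{App:C}

Under \eqref{soft} the space $\cH$ contains many functions which decay faster than neighboring trajectories can separate. Choose an even integer $l>\ell$, and let $\phi$ have the Fourier transform $\exp(-\omega^l)$. Shifting the contour of integration shows that $|\phi(t)|\le C\exp(-c|t|^{l/(l-1)})$. Fix $b$ with $1<b<l/(l-1)$, and let $\cU$ be the Banach space of functions $u:\R\to\R^d$ with
\[
 \|u\|_\cU=\int e^{|t|^b}|u(t)|\rd t<\infty .
\]

\begin{lemma}\label{Lem:wave}
For $u\in\cU$ the maps $W_T^u=\Phi_{-T}\circ\Phi_T^u$ converge in probability to limits $W_\pm^u$ as $T\to\pm\infty$. These limits satisfy $\Ent(W_\pm^u)\le\|u\|_\cU^2/2$, they depend continuously in probability on $u\in\cU$, and almost surely
\begin{equation}\label{shadow}
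 X(W_\pm^u\xi)-X^u(\xi)\in H^1(\R^\pm).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $T\to+\infty$. Let $\|u\|_\cU\le M$. Choose $\theta>0$ with $1+q\theta<b$, where $q$ is the exponent from Assumption~\ref{Ass:U}, and put
\[
 \Omega_R=\{\xi:\ U(X(t))\le R(1+t)^\theta\text{ for all } t\ge0\}.
\]
By \eqref{energy} the variables $\sup_{n\le t\le n+1}U(X(t))$ have moments of every order, and they are identically distributed. Hence $\mu(\Omega_R)\to1$ as $R\to\infty$. Lemma~\ref{Lem:ent} gives $\Ent(W_T^u)\le M^2/2$. By \eqref{entineq}, therefore,
\begin{equation}\label{good}
 \mu(W_T^u\notin\Omega_R)\le\eps_R,\qquad\text{where $\eps_R\to0$ does not depend on $T$ and $u$.}
\end{equation}
By Assumption~\ref{Ass:U} the ball of radius $c(1+U(x))^{-q}$ around $x$ lies in $\{U\le U(x)+1\}$, and on this ball $\nabla U$ has the Lipschitz constant $C(1+U(x))^q$.

Let $0\le S\le T$ and $W_T^u\xi\in\Omega_R$. On $[0,T]$ compare the orbit $\Phi_tW_T^u\xi$ with the orbit which equals $\Phi_tW_S^u\xi$ for $t\le S$ and $\Phi_t^u\xi$ for $t\ge S$. The second one is driven by $u1_{[S,\infty)}$, and the two coincide at $t=T$. Let $\Delta(t)$ be their distance with respect to $|x|+|v|+\sup_\R|F|$. As long as $\Delta(r)\le c_R(1+r)^{-q\theta}$ on $[t,T]$, equations \eqref{GLE} and \eqref{flow}, with $|\gamma|\le\gamma(0)$, give
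\[
 \Delta(t)\le\int_t^T\bigl(C_R(1+r)^{q\theta}\Delta(r)+|u(r)|1_{r\ge S}\bigr)\rd r .
\]
Gronwall's lemma then yields
\begin{equation}\label{Delta}
 \Delta(t)\le\int_{\max\{t,S\}}^\infty\exp\bigl(C_R(1+r)^{1+q\theta}\bigr)|u(r)|\rd r\le e^{-\max\{t,S\}}
\end{equation}
for $S\ge S_0(R,M)$. If $S_0$ is large enough, the right-hand side is less than $c_R(1+t)^{-q\theta}$ for every $t\ge0$. By continuity, \eqref{Delta} therefore holds on all of $[0,T]$.

For $t=0$, \eqref{good} and \eqref{Delta} show that $W_T^u$ is Cauchy in probability, uniformly for $\|u\|_\cU\le M$. The limit obeys the entropy bound by (E); in particular it takes values in $\Omega$. It is continuous in $u$, because each $W_T^u$ is. Finally, put $S=S_0$ in \eqref{Delta}, and let $T\to\infty$ along an almost surely convergent subsequence. Then, with probability at least $1-\eps_R$, the difference in \eqref{shadow} and its derivative are bounded by $e^{-t}$ for all $t\ge S_0$. As $R$ is arbitrary, \eqref{shadow} follows.
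\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:soft}]
Let $f\in\cS$ and $h\in\cH^d\cap\cU$. Since $X^h(\xi)=X(\tau_h\xi)$, Lemmas~\ref{Lem:Hopf} and~\ref{Lem:wave} give
\begin{equation}\label{three}
 f\circ W_+^h=f\circ\tau_h=f\circ W_-^h .
\end{equation}
By (E) and Lemma~\ref{Lem:wave} it follows that
\begin{equation}\label{two}
 f\circ W_+^u=f\circ W_-^u\qquad\text{for all $u$ in the closure of $\cH^d\cap\cU$ in $\cU$.}
\end{equation}

Let $\mathcal P$ be the finite dimensional space of real solutions $g$ of $p(-\mathrm d/\mathrm dt)g=0$. The closure in \eqref{two} contains every $u\in\cU$ with $\int ug\rd t=0$ for all $g\in\mathcal P$. Indeed, these are finitely many continuous linear conditions, so it suffices to consider $u\in C_0^\infty$. Then $u=p(\mathrm d/\mathrm dt)w$ for some $w\in C_0^\infty$. With $\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$, the functions $\phi_\eps*u$ belong to $\cH^d$ by \eqref{soft}. They converge to $u$ in $\cU$ as $\eps\to0$, by dominated convergence.

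Now consider the space of scalar functions
\[
 \mathcal E=\{\phi*p(\mathrm d/\mathrm dt)w:\ w\in C_0^\infty(\R)\}\subset\cH .
\]
It is translation invariant, and the Fourier transforms of its nonzero elements vanish only on null sets. Hence it is dense in $\cH$. Let $\mathcal E_0$ consist of those $h\in\mathcal E$ for which $\int_0^\infty hg\rd t=0$ for all $g\in\mathcal P$. For $h\in\mathcal E_0^d$ the force $u=h1_{\R^+}$ is admissible in \eqref{two}. For this force $W_-^u$ is the identity and $W_+^u=W_+^h$. Accordingly, \eqref{three} and \eqref{two} give
\[
 f\circ\tau_h=f\circ W_+^u=f\circ W_-^u=f .
\]
By (E) the same is true for all $h\in\cN^d$, where $\cN$ is the closure of $\mathcal E_0$ in $\cH$. If $p$ is constant, then $\cN=\cH$, and Proposition~\ref{Prop:crit}(a) applies.

In general, $k\in\cH$ belongs to $\cN^\perp$ if and only if there is some $g\in\mathcal P$ with $\ip{k,h}=\int_0^\infty hg\rd t$ for all $h\in\mathcal E$. In particular, $\cN^\perp$ has finite dimension. For such $k$ and $g$ the function
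\[
 k_t=k(\cdot-t)+\int_0^tg(r-t)\,\gamma(\cdot-r)\rd r
 \quad\text{satisfies}\quad
 \ip{k_t,h}=\int_0^\infty h(r)g(r-t)\rd r,\quad h\in\mathcal E .
\]
Since $\mathcal P$ is translation invariant, $k_t\in\cN^\perp$. Moreover, $k_t$ is differentiable in $t$, because finitely many of the functionals $\ip{\cdot,h}$, $h\in\mathcal E$, serve as coordinates on $\cN^\perp$. Differentiation at $t=0$ shows that $k\in D(\partial)$ and $g(0)\gamma-k'\in\cN^\perp$. Proposition~\ref{Prop:crit}(b) now completes the proof.
\end{proof}

\end{document}
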